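\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\let\ker\relax
\DeclareMathOperator{\ker}{Ker}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\R{\mathbb{R}}
\def\hcA{\hat{\mathcal{A}}}
\def\hcF{\hat{\mathcal{F}}}
\def\cI{\mathcal{I}}

\begin{document}

\title[Bihamiltonian cohomology of KdV: a direct computation]{A direct computation of the bihamiltonian cohomology of KdV brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlet, Posthuma and Shadrin that determines all bihamiltonian cohomology groups of the dispersionless KdV Poisson pencil. A single identity, which raises the weight of a cocycle, replaces both the auxiliary complex of polynomials in the pencil parameter and the spectral sequences of the earlier proofs.
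\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many integrable hierarchies are dispersive deformations of systems that are Hamiltonian with respect to two compatible Poisson brackets of hydrodynamic type. To classify them, Dubrovin and Zhang~\cite{dz01} attached to such a pair of brackets its bihamiltonian cohomology. The second cohomology group describes the infinitesimal deformations of the pair up to Miura transformations, and the third one contains the obstructions to extending them.

The basic example is the pencil of the dispersionless KdV hierarchy. Liu and Zhang~\cite{lz13} determined its cohomology as far as the third group, and conjectured that all the following groups are zero. This was proved by Carlet, Posthuma and Shadrin~\cite{cps14}. They pass to a complex of polynomials in the pencil parameter $\lambda$, filter it by the order of the highest derivative, and compute two pages of the resulting spectral sequence. A long exact sequence and a comparison lemma from~\cite{lz13} (see also~\cite{b08}) then give the bihamiltonian cohomology in all bidegrees but four, which are treated separately. The method was extended to all scalar pencils in~\cite{cps15a}. A second approach, designed for semisimple pencils with any number of components, studies the same polynomial complex by nested spectral sequences~\cite{cps15b,cks18}.

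In this paper we prove the theorem of~\cite{cps14}, in all bidegrees, without the parameter $\lambda$, the comparison lemma, or any spectral sequence. Let $D_1$ and $D_2$ be the two differentials on densities. On the kernel of $D_1$ we may replace $D_2$ with $D=D_2-uD_1$. We show that a density $a$ of standard degree at least two, annihilated by both differentials, satisfies
\[
Ua=D_2D_1(h\iota a)+Dh\,\partial_u a .
\]
Here $U$ multiplies a monomial by its weight, $\iota$ is a partial derivative, and $h$ is the homotopy of the Poincar\'e lemma. The operator in the last term raises the weight. Since the weight is bounded in each bidegree, a cocycle made of monomials of positive weight is trivial, and only two monomials of degree at least two fail to have positive weight.

The new point is this identity and its direct use on cocycles. Its ingredients are known. The operators $U$ and $\iota$ are used in~\cite{cps14} on the first page of the spectral sequence, where the substitution $\lambda=u$ also occurs. Their relation is a form of Cartan's formula for the Euler vector field, familiar from Gelfand--Fuks cohomology~\cite{f86}; compare the energy operator of~\cite{bdk20}. The Poincar\'e lemma for $D_1$ is the simplest case of the triviality theorem for a single bracket~\cite{g02,dms05,dz01,lz11}. It also underlies the first spectral sequence of~\cite{cps15b,cks18}, whose filtration agrees, in a fixed bidegree and up to a shift, with the filtration by weight. The passage from densities to functionals by a long exact sequence is due to Liu and Zhang~\cite{lz13}. We prove below everything that we need of these results.

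\subsection{Outline of the paper}

Section~\ref{sec:formalism} fixes the notation. Section~\ref{sec:homotopy} contains two elementary lemmas on the operators $\iota$ and $h$. In Section~\ref{sec:cohomology} we combine them to obtain the bihamiltonian cohomology, first for densities and then, in Theorem~\ref{thm:F}, for functional polyvector fields.

\section{Functional polyvector fields and the KdV pencil}\label{sec:formalism}

This Section collects the definitions, in the notation of~\cite{lz13,cps14}.

\subsection{Basic definitions}

The algebra of \emph{densities} is the supercommutative algebra
\[
\hcA=C^\infty(\R)[[u^1,u^2,\dots;\theta^0,\theta^1,\theta^2,\dots]],
\]
with $u^s$ even and $\theta^s$ odd. We write $u=u^0$ for the coordinate on $\R$, and $\theta=\theta^0$, $\partial_u=\partial/\partial u$. The letter $f$ always stands for a smooth function of $u$. A \emph{monomial} is a nonzero product of the variables $u^s$, $s\geq1$, and $\theta^s$, $s\geq0$. It has bidegree $(p,d)$ if it has $p$ odd factors and its upper indices add up to $d$; the number $d$ is its \emph{standard degree}. There are finitely many monomials of bidegree $(p,d)$, and they span over $C^\infty(\R)$ the component $\hcA^p_d$. All our operators are bihomogeneous, so all statements may be checked one bidegree at a time.

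The total derivative is
\[
\partial=\sum_{s\geq0}\Big(u^{s+1}\frac{\partial}{\partial u^s}+\theta^{s+1}\frac{\partial}{\partial\theta^s}\Big).
\]
Its kernel is $\R$: if $s$ is the largest index such that a homogeneous element $a$ depends on $u^s$ or $\theta^s$, then $\partial a$ depends on $u^{s+1}$ or $\theta^{s+1}$. The space of \emph{local functional polyvector fields} is $\hcF=\hcA/\partial\hcA$, and $\int a$ denotes the class of $a$.

\subsection{The differentials of the dispersionless KdV pencil}

To the Poisson bivectors $P_1=\frac12\int\theta\theta^1$ and $P_2=\frac12\int u\theta\theta^1$ correspond the odd derivations
\begin{align*}
D_1&=\sum_{s\geq0}\theta^{s+1}\frac{\partial}{\partial u^s},\\
D_2&=\sum_{s\geq0}\Big(\partial^s\big(u\theta^1+\tfrac12u^1\theta\big)\frac{\partial}{\partial u^s}+\partial^s\big(\tfrac12\theta\theta^1\big)\frac{\partial}{\partial\theta^s}\Big)
\end{align*}
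of bidegree $(1,1)$. They commute with $\partial$ and satisfy
\[
D_1^2=D_2^2=D_1D_2+D_2D_1=0,
\]
as one sees by evaluating on $u$ and $\theta$. The induced operators on $\hcF$ are the Schouten differentials $d_i=[P_i,\cdot\,]$. The \emph{bihamiltonian cohomology} groups are the bihomogeneous components of
\[
BH(\hcA)=\frac{\ker D_1\cap\ker D_2}{\im D_2D_1},\qquad
BH(\hcF)=\frac{\ker d_1\cap\ker d_2}{\im d_2d_1}.
\]

\section{Homotopy operators}\label{sec:homotopy}

In this Section we introduce the operators that appear in the main identity.

\subsection{The weight}

We give weight zero to the functions of $u$, weight $(s+2)/2$ to $u^s$ for $s\geq1$, and weight $(s-1)/2$ to $\theta^s$ for $s\geq0$. Let $U$ be the derivation that multiplies an element of weight $w$ by $w$. We say that an element has weight $\geq w$, or $>w$, if this holds for each monomial that occurs in it. Set
\[
D=D_2-uD_1,\qquad \iota=\frac{\partial}{\partial\theta^1}.
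\]
Both are odd derivations, and $DD_1=D_2D_1$.

\begin{lemma}\label{lem:cartan}
The operator $D$ does not lower the weight, and
\[
\iota D_1+D_1\iota=\partial_u,\qquad \iota D+D\iota=U.
\]
\end{lemma}

\begin{proof}
The Leibniz rule gives
\begin{align*}
Df&=\tfrac12f'u^1\theta,\\
Du^s&=\sum_{j=1}^s\binom sj u^j\theta^{s+1-j}+\frac12\sum_{j=0}^s\binom sj u^{j+1}\theta^{s-j}, &&s\geq1,\\
D\theta^s&=\frac12\sum_{j=0}^s\binom sj\theta^j\theta^{s+1-j}, &&s\geq0.
\end{align*}
The weight goes up by one in the first line and is preserved in the other two.

The two identities are equalities of derivations, so it suffices to test them on $f$, $u^s$ and $\theta^s$. On these $D_1\iota$ and $D\iota$ vanish. The operator $\iota D_1$ sends them to $f'$, $0$ and $0$. By the formulas above, $\iota D$ sends them to $0$, $(1+\frac s2)u^s$ and $(\frac s2-\frac12)\theta^s$.
\end{proof}

\subsection{The Poincar\'e lemma}

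Let $\cI\subset\hcA$ be the ideal spanned by the monomials that contain at least one of the variables $u^s$, $\theta^{s+1}$ with $s\geq1$. Then
\[
\hcA=\hcA_0\oplus\theta^1\hcA_0\oplus\cI,\qquad\text{where}\quad \hcA_0=C^\infty(\R)\oplus C^\infty(\R)\theta .
\]

\begin{lemma}\label{lem:poincare}
There is an operator $h$ on $\cI$, of bidegree $(-1,-1)$, that raises the weight by one and satisfies $D_1h+hD_1=1$. Moreover, on $\hcA$ we have
\begin{equation}\label{eq:kerD1}
\ker D_1=\R\oplus\R\theta\oplus\im D_1 .
\end{equation}
\end{lemma}

\begin{proof}
The odd derivation $k=\sum_{s\geq1}u^s\,\partial/\partial\theta^{s+1}$ raises the weight by one. The derivation $D_1k+kD_1$ kills $f$, $\theta$, $\theta^1$, and fixes $u^s$ and $\theta^{s+1}$ for $s\geq1$. So it multiplies a monomial by the number $n$ of its factors of the latter kind. Both $D_1$ and $k$ preserve $n$, hence we can take $h=k/n$ on the component of $\cI$ with a given $n\geq1$.

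Thus the subcomplex $(\cI,D_1)$ is acyclic. On its complement $D_1$ equals $\theta^1\partial_u$, which maps $\hcA_0$ onto $\theta^1\hcA_0$ with kernel $\R\oplus\R\theta$.
\end{proof}

\section{Bihamiltonian cohomology}\label{sec:cohomology}

In this Section we first describe the common kernel of $D_1$ and $D_2$. This gives $BH(\hcA)$ at once, and $BH(\hcF)$ by one exact sequence.

\subsection{The main proposition}

\begin{proposition}\label{prop:main}
We have
\[
\ker D_1\cap\ker D_2=\R\oplus C^\infty(\R)\theta\theta^1\oplus C^\infty(\R)\theta\theta^1\theta^2\oplus\im D_2D_1 .
\]
\end{proposition}

\begin{proof}
We call the elements of $\ker D_1\cap\ker D_2$ cocycles; they include $\im D_2D_1$ and are annihilated by $D$. Note that
\begin{equation}\label{eq:low}
f\theta^1\in\im D_1,\qquad D_2(f\theta^1)=\tfrac12\big(f\theta\theta^2+f'u^1\theta\theta^1\big).
\end{equation}
We fix a bidegree $(p,d)$ and distinguish three cases.

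\smallskip
\emph{The case $d\geq2$, $(p,d)\neq(3,3)$.} Let $a\in\hcA^p_d$ be a cocycle. We have to show that $a\in\im D_2D_1$.

We may assume that $a$ has weight $>0$. Indeed, a monomial with $d\geq2$ contains a factor $u^s$ or $\theta^{s+1}$ with $s\geq1$. Among these variables $\theta^2$ has weight $\frac12$ and all others have weight at least $1$. The only variable of negative weight is $\theta$, which has weight $-\frac12$ and occurs at most once. So the only monomials with $d\geq2$ and weight $\leq0$ are $\theta\theta^1\theta^2$ and $\theta\theta^2$. The first has the excluded bidegree $(3,3)$. The second can be removed from $a$ by subtracting an element of $\im D_2D_1$, by~\eqref{eq:low}.

Since $Da=D_1a=0$, Lemma~\ref{lem:cartan} gives $Ua=D\iota a$ and $D_1\iota a=\partial_ua$. The element $\iota a$ has positive standard degree and does not contain $\theta^1$, so it lies in $\cI$. By Lemma~\ref{lem:poincare},
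\begin{equation}\label{eq:key}
Ua=D(D_1h+hD_1)\iota a=D_2D_1(h\iota a)+Dh\,\partial_ua .
\end{equation}
Suppose that $a\neq0$, and let $w>0$ be the lowest weight that occurs in $a$. By~\eqref{eq:key},
\[
a-\frac1wD_2D_1(h\iota a)=\frac1w\big((w-U)a+Dh\,\partial_ua\big).
\]
The left-hand side is again a cocycle in $\hcA^p_d$. The right-hand side has weight $>w$, because $w-U$ kills the part of weight $w$, while $\partial_u$ preserves the weight, $h$ raises it, and $D$ does not lower it. Only finitely many weights occur in $\hcA^p_d$, so by repeating this step we reach zero. Hence $a\in\im D_2D_1$.

\smallskip
\emph{The case $(p,d)=(3,3)$.} The space $\hcA^3_3=C^\infty(\R)\theta\theta^1\theta^2$ consists of cocycles, since $\hcA^4_4=0$. To see that it meets $\im D_2D_1=\im DD_1$ only in zero, we check that $D$ vanishes on $\hcA^2_2$, which is spanned by the elements $f\theta\theta^2$ and $fu^1\theta\theta^1$. We have
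\[
D(f\theta\theta^2)=\tfrac12f\theta\theta^1\theta^2-\tfrac12f\theta(\theta^1\theta^2+\theta\theta^3)=0 .
\]
The element $D(fu^1\theta\theta^1)$ has weight $\geq1$ and lies in $\hcA^3_3$, which has weight zero, so it vanishes as well.

\smallskip
\emph{The case $d\leq1$.} Here $\im D_2D_1$ is zero, and by~\eqref{eq:kerD1} the kernel of $D_1$ is spanned by $1$, $\theta$, $f\theta^1$ and $f\theta\theta^1$, which lie in four different bidegrees. We have $D_2\theta=\frac12\theta\theta^1\neq0$, and $D_2(f\theta^1)\neq0$ for $f\neq0$ by~\eqref{eq:low}. On the other hand $D_2(1)=0$ and $D_2(f\theta\theta^1)\in\hcA^3_2=0$.
\end{proof}

\subsection{Consequences}

Dividing by $\im D_2D_1$ in Proposition~\ref{prop:main} we obtain the first of the two theorems of~\cite{cps14}.

\begin{theorem}\label{thm:A}
The bihamiltonian cohomology of the algebra of densities is
\[
BH^p_d(\hcA)=\begin{cases}
\R & (p,d)=(0,0),\\
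C^\infty(\R)\theta\theta^1 & (p,d)=(2,1),\\
C^\infty(\R)\theta\theta^1\theta^2 & (p,d)=(3,3),\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

To pass to $\hcF$, put $Z=\ker D_1$ and $B=\im D_1$. These are complexes with differential $D_2$, and $\im d_1\subset\hcF$ is a complex with differential $d_2$.

\begin{lemma}\label{lem:exact}
The sequence of complexes
\begin{equation}\label{eq:ses}
0\to Z/\R\xrightarrow{\ \partial\ }B\xrightarrow{\ \int\ }\im d_1\to0
\end{equation}
is exact, and $\ker d_1$ is spanned by $\int1$, $\int u$, $\int\theta$ and $\im d_1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:kerD1} any $b\in Z$ has the form $b=\alpha+\beta\theta+D_1c$ with $\alpha,\beta\in\R$, and then
\begin{equation}\label{eq:db}
\partial b=D_1(\beta u+\partial c)\in B .
\end{equation}
Conversely, let $b\in\hcA$ satisfy $\partial b\in B$. Then $\partial D_1b=0$, so $D_1b$ is a constant, which is zero for degree reasons. Hence $B\cap\partial\hcA=\partial Z$. Together with $\ker\partial=\R$ and $\int D_1=d_1\int$, this proves exactness.

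If $d_1\int a=0$, then $D_1a=\partial b$ for some $b$, and we have just seen that $b\in Z$. By~\eqref{eq:db} we get $a-\beta u-\partial c\in Z=\R\oplus\R\theta\oplus B$, so $\int a$ lies in the stated span. The opposite inclusion holds because $D_1u=\partial\theta$ and $D_1$ kills $1$ and $\theta$.
\end{proof}

We can now prove the main theorem of~\cite{cps14}, which contains the conjecture of Liu and Zhang.

\begin{theorem}\label{thm:F}
The bihamiltonian cohomology of the dispersionless KdV pencil is
\[
BH^p_d(\hcF)\cong\begin{cases}
\R & (p,d)=(0,0),\\
C^\infty(\R) & (p,d)=(1,1),\ (2,1),\ (2,3),\ (3,3),\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $d=0$. By Lemma~\ref{lem:exact} the kernel of $d_1$ consists of the elements $\int(\alpha+\beta u+\gamma\theta)$ with $\alpha,\beta,\gamma\in\R$. Integrating by parts, we find that $d_2$ maps such an element to $\frac12\int(\beta u\theta^1+\gamma\theta\theta^1)$. The integrand lies in $B$, so by~\eqref{eq:ses} the integral vanishes exactly when the integrand lies in $\partial(\R\theta)=\R\theta^1$, that is, when $\beta=\gamma=0$. Only the constants remain.

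Let $d\geq1$. In these degrees $\ker d_1=\im d_1$ by Lemma~\ref{lem:exact}, so $BH^p_d(\hcF)=H^p_d(\im d_1,d_2)$. By~\eqref{eq:kerD1}, $B$ is the part of $Z$ of positive standard degree. Since $D_2B=\im D_2D_1$, Proposition~\ref{prop:main} gives
\[
H(B)=C^\infty(\R)\theta\theta^1\oplus C^\infty(\R)\theta\theta^1\theta^2 .
\]
The complex $Z/\R=\R\theta\oplus B$ has one more generator, and $D_2\theta=\frac12\theta\theta^1$. Therefore
\[
H(Z/\R)=\big(C^\infty(\R)/\R\big)\theta\theta^1\oplus C^\infty(\R)\theta\theta^1\theta^2 .
\]
Both spaces are concentrated in the bidegrees $(2,1)$ and $(3,3)$, so the map between them induced by $\partial$, which has bidegree $(0,1)$, is zero. The long exact sequence of~\eqref{eq:ses} thus breaks into short ones:
\[
0\to H^p_d(B)\to BH^p_d(\hcF)\to H^{p+1}_d(Z/\R)\to0 .
\]
The left term is $C^\infty(\R)$ for $(p,d)=(2,1)$ and $(3,3)$. The right term is $C^\infty(\R)/\R$ for $(p,d)=(1,1)$ and $C^\infty(\R)$ for $(p,d)=(2,3)$. In all other cases these terms vanish. Finally, $f\mapsto f'$ identifies $C^\infty(\R)/\R$ with $C^\infty(\R)$.
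\end{proof}

\begin{remark}
The proof also yields representatives. The elements $f\theta^1$ and $f\theta^1\theta^2$ lie in $B$ by~\eqref{eq:kerD1}, and the formulas
\[
D_2(f\theta^1)=\tfrac12\partial(f\theta\theta^1),\qquad
D_2(f\theta^1\theta^2)=\tfrac12\partial(f\theta\theta^1\theta^2)
\]
compute the connecting homomorphism. Hence the classes in bidegrees $(1,1)$, $(2,1)$, $(2,3)$ and $(3,3)$ are those of
\[
\int f\theta^1,\qquad \int f\theta\theta^1,\qquad \int f\theta^1\theta^2,\qquad \int f\theta\theta^1\theta^2 .
\]
The class determines $f$, up to an additive constant in the first case and uniquely in the others.
\end{remark}

\end{document}
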